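\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}
\title{Linearly Stable Dark Energy from a Rapidly Oscillating Gravitational Scalar}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been proposed that one scalar field drives inflation, then oscillates as cold dark matter, and finally, still oscillating, accelerates the universe as $a\sim t^{1.31}$. The averaging behind this exponent is not valid, and the known models of power-law acceleration by rapid oscillation are violently unstable. We show that this history can nevertheless occur with no linear instability. For every $2/3<p<4/3$ we construct a single-field Lagrangian that continues a given inflationary model through a dust era to $a\sim t^p$. It has no ghost, gradient instability or superluminal propagation on any homogeneous background away from the vacuum. For an open set of solutions the field oscillates forever, and the amplification of linear perturbations is bounded by a constant independent of the wavenumber, the time and the oscillation frequency. The Lagrangian is finely structured, and nonlinear stability is not claimed.\\

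\noindent PACS number(s): 98.80.Cq, 95.36.+x, 04.50.Kd
\end{abstract}

Distant supernovae show that the cosmic expansion is accelerating \cite{SN}. The cause may be a cosmological constant or a dynamical field, and the two can lead to different futures. An economical possibility is that one scalar accounts for inflation, dark matter and dark energy. In the models of \cite{LPU} the oscillating inflaton is the dark matter, but the dark energy is a constant added to the potential. Dynamical dark energy has been obtained by adding a second field \cite{Sa}, or by replacing the oscillation with a field of vanishing sound speed \cite{LSV}.

Wang \cite{Wang} proposed that the gravitational scalar of a scalar-tensor theory plays all three roles, and that its rapid oscillation leads to $a\sim t^{4(1-2\gamma)/3}=t^{1.31}$, with $\gamma\simeq0.009$. This exponent does not follow from the equations of that paper. At late times they reduce to $(1-2\gamma)\ddot\sigma+3H\dot\sigma=-F\,{\rm sgn}\,\sigma$, with $F$ constant and $H^2$ proportional to the amplitude. The quoted exponent uses the damping law of a harmonic oscillator. For a constant force the virial theorem gives instead an amplitude $\propto a^{-2/(1-2\gamma)}$. Hence $a\sim t^{1-2\gamma}$, which does not accelerate.

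Oscillation in a well $|\phi|^n$ with $n<1$ does accelerate the universe \cite{Turner,DM,SW}, also in Brans-Dicke theory \cite{Per}, but it amplifies perturbations by parametric resonance \cite{DM,Taruya}. Johnson and Kamionkowski \cite{JK} showed that a canonical field is unstable on large scales whenever the averaged fluid has negative squared sound speed; see also \cite{CMN}. They concluded that acceleration and stability can coexist only temporarily. Limit cycles of non-canonical fields \cite{BHW} give a mean de Sitter expansion rather than a power law, and they are unstable unless higher-order operators are added \cite{EM}. We know of no earlier model in which rapid oscillation sustains a power-law acceleration that is linearly stable.

In this letter we construct one. We set $8\pi G=1$ and use the Einstein-frame action
\be
{\cal A}=\int d^4x\sqrt{-g}\,\left[\tfrac12R+P(\sigma,X)\right],\qquad X=-\tfrac12\partial_\mu\sigma\,\partial^\mu\sigma .
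\ee
A Jordan metric with conformal factor $1+O(\sigma^2)$, as in \cite{Wang}, has the same late expansion law.

Fix $w$ with $-1/2<w<0$. Take any canonical field $\phi$ with a smooth potential equal to $\Lambda_0+M^2\phi^2/2$, $\Lambda_0>0$, for $|\phi|\le\phi_*$. Take an expanding flat solution, for example an inflationary one, with a turning point $t_0$ at which
\be
0<\phi\le\phi_*/2,\qquad H/M\le\delta_*,\qquad \Lambda_0<|w|\rho . \label{hyp}
\ee
Here $\delta_*$ is a small number. It, and all constants denoted by $C$ or implied by $O(\cdot)$, depend only on $w$. We prove that there is a Lagrangian $P$, with $\sigma=\sqrt M\phi$, that has the following properties.

\begin{itemize}
\item[(i)] For all $X\ge0$, except at the vacuum $\sigma=X=0$, $P$ is smooth, $P_X>0$ and $P_{XX}\ge0$. So there is no ghost, and the sound speed \cite{GM} obeys $0<c_s^2=P_X/(P_X+2XP_{XX})\le1$.
\item[(ii)] $P$ is the given canonical Lagrangian near the solution for $t\le t_0$.
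\item[(iii)] This solution, and all flat homogeneous solutions in an open neighbourhood of it, oscillate forever with a frequency $\omega\ge M$, and $H/\omega\to0$. For $t\ge t_0$ and positive constants $\rho_c,\rho_d$,
\be
3H^2=\left[\rho_ca^{-3}+\rho_da^{-3(1+w)}\right]\left[1+O(H/\omega)\right]. \label{law}
\ee
Thus $a\sim t^p$ with $p=2/[3(1+w)]$.
\item[(iv)] On each of these solutions the Mukhanov-Sasaki variable $Q$ obeys, for every wavenumber $k$ and all $t\ge t'\ge t_0$,
\be
A(t)\le C\,A(t'),\qquad A^2\equiv Q^2+\frac{\dot Q^2}{\omega^2+k^2/a^2}. \label{bound}
\ee
\end{itemize}

We call the motion between two successive turning points a swing. The idea is that the field sees an almost free massive Lagrangian during each swing, with a mass and a vacuum energy that change slightly from one swing to the next. Reconstructing a Lagrangian along a trajectory is a standard device \cite{BBM}, and k-essence functions have been glued from linear pieces before \cite{AMS}. The difficulty here is that the trajectory is a tight spiral, while $P$ must be single-valued and convex in $X$ between its turns.\\

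\noindent{\bf The scalar-tensor model}\ \ For $s>0$ define
\be
f(s)=ms+\mu s^{1+w},\quad \omega=f',\quad \lambda=\frac1\omega,\quad \Lambda=f-s\omega,\quad \delta=\frac{\sqrt{f/3}}{\omega}.
\ee
Put $b_0=\sigma(t_0)^2/2$, and fix $m,\mu$ by $\omega(b_0)=M$ and $\Lambda(b_0)=\Lambda_0$. Then $\mu>0$, and the last condition in (\ref{hyp}) gives $m>0$. Also $f(b_0)=\rho(t_0)$, so $\delta(b_0)\le\delta_*$. Direct differentiation gives
\be
c\equiv\frac{s\omega'}{\omega}\in(w,0),\qquad 1+w\le\frac{s\omega}{f}\le1,\qquad \frac{s\omega''}{\omega'}=w-1,\qquad \frac{d\ln\delta}{d\ln s}>\frac14 . \label{logs}
\ee
These bounds make all our estimates uniform in $m,\mu$ and $s$.

Consider the free fields of mass $\omega(s)$ and vacuum energy $\Lambda(s)$,
\be
L_s=\frac{X}{\omega(s)}-\frac12\omega(s)\sigma^2-\Lambda(s).
\ee
The given Lagrangian $L_{\rm can}$ equals $L_{b_0}$ for $\sigma^2/2\le4b_0$. Since $\Lambda'=-s\omega'$,
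\be
\partial_sL_s=\lambda'(s)\,[X-Y(s,\sigma)],\qquad Y=\omega^2\left(s-\tfrac12\sigma^2\right), \label{dL}
\ee
where $\lambda'>0$, and
\be
\partial_sY=\omega^2\left[1+2c\left(1-\frac{\sigma^2}{2s}\right)\right]\ge(1+2w)\,\omega^2>0. \label{dY}
\ee
As $s\to\infty$, $Y\to\infty$. As $s\to0$, $Y\to-\infty$ if $\sigma\ne0$, and $Y\to0$ if $\sigma=0$. So at each point with $\sigma\neq0$ or $X>0$ the equation $Y(\ell,\sigma)=X$ has a unique solution $\ell>0$, smooth in $(\sigma,X)$. We call $\ell$ the level of the point.

We also need a step function. Let
\be
G(x)=\frac{\arccos x-x\sqrt{1-x^2}}{\pi},\qquad B=\frac12-w<1 .
\ee
The function $G$ falls from $1$ to $0$ on $[-1,1]$, and $G(-x)=1-G(x)$. Choose $0<x_0<x_1<x_2<1$ with $G(-x_0)>B$. Let $\chi$ be smooth and nonincreasing, equal to $1$ for $x\le x_0$ and to $0$ for $x\ge x_1$. Put $g=\chi G$ for $x\ge0$, and $g(x)=1-g(-x)$ for $x<0$. Then $g$ is smooth and nonincreasing, with $g=0$ for $x\ge x_1$ and $g=1$ for $x\le-x_1$.

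We have $G>Bg$ on $[-1,1)$, because $g\le G$ for $x\ge-x_0$ and $G>B$ for $x<-x_0$. Hence we can fix $0<\nu\le1/10$ with
\be
G-Bg\ge4\nu\qquad\hbox{on }[-1,x_2]. \label{margin}
\ee

\noindent{\bf A single swing}\ \ Let $0<b\le b_0$, $\delta=\delta(b)$, $\Delta=3\pi\delta b$ and $0\le b-b'\le2\Delta$. Consider the Lagrangian $L_{s(\sigma)}$ with
\be
s(\sigma)=b-(b-b')\,g\!\left(\sigma/\sqrt{2b}\right).
\ee
Write $y=\dot\sigma/\omega(s)$, $\sigma=\sqrt{2I}\cos\theta$ and $y=-\sqrt{2I}\sin\theta$. The homogeneous equations are
\be
3H^2=\rho=\omega(s)I+\Lambda(s),\qquad \dot\sigma=\partial_y\rho,\qquad \dot y=-3Hy-\partial_\sigma\rho, \label{ham}
\ee
or equivalently
\begin{align}
\dot I&=-6HI\sin^2\theta-\omega's_\sigma(I-s)\,y,\nonumber\\
\dot\theta&=\omega-3H\sin\theta\cos\theta+\omega's_\sigma(I-s)\,\frac{\sigma}{2I}.
\end{align}
Start at $\theta=0$ with $|I_{\rm in}-b|\le\Delta$. While $|I-b|\le5\Delta$, we have $I-s=O(\delta b)$, $s_\sigma=O(\delta\sqrt b)$ and $H=\delta\,\omega(b)[1+O(\delta)]$. The terms containing $s_\sigma$ are therefore of second order in $\delta$. Integration over $|\theta|\le\pi$ gives, with $N=\ln a$,
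\be
I=I_{\rm in}-\frac{\Delta}{\pi}(\theta-\sin\theta\cos\theta)+O(\delta\Delta),\qquad N-N_{\rm in}=\delta\,\theta+O(\delta^2). \label{swing}
\ee
In particular $I$ stays in the assumed range. For $0\le\theta\le\pi$ the loss of $I$ is $\Delta\,G(\cos\theta)+O(\delta\Delta)$.

Now define two sequences, starting from $I_0=b_0$. Given $b_n$ and $I_n$, put
\be
\delta_n=\delta(b_n),\qquad \Delta_n=3\pi\delta_nb_n,\qquad b_{n+1}=I_n-\Delta_n .
\ee
Let $I_{n+1}$ be the value of $I$ at $\theta=\pi$ for the swing with $b=b_n$, $b'=b_{n+1}$ and $I_{\rm in}=I_n$. If $|I_n-b_n|\le\Delta_n/2$, then (\ref{swing}) gives $I_{n+1}-b_{n+1}=O(\delta_n\Delta_n)$, with a constant independent of $n$. This is less than $\Delta_{n+1}/2$, so the induction continues, and
\be
I_n=b_n+O(\delta_n\Delta_n),\qquad b_n-b_{n+1}=\Delta_n[1+O(\delta_n)]. \label{seq}
\ee
Thus $b_{n+1}/b_n\le1-2\pi\delta_n$, and (\ref{logs}) gives $\delta_{n+1}\le\delta_n(1-\delta_n)$. Therefore
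\be
\sum_{i\ge n}\delta_i^2\le\delta_n, \label{sum}
\ee
and $\delta_n$, $b_n$, $\Delta_n$ all decrease to zero.\\

\noindent{\bf The Lagrangian}\ \ Put $s_{-1}=b_0$ and
\be
s_n(\sigma)=b_n-(b_n-b_{n+1})\,g(\xi_n),\qquad \xi_n=\frac{(-1)^n\sigma}{\sqrt{2b_n}} .
\ee
Then $s_{n-1}\ge b_n\ge s_n$. Integrating (\ref{dL}) gives
\be
L_{s_n}-L_{s_{n-1}}=j_n(\sigma)\,[X_n(\sigma)-X],\qquad j_n=\lambda(s_{n-1})-\lambda(s_n)\ge0, \label{diff}
\ee
where $X_n=\int_0^1\lambda'Y\,dv\big/\int_0^1\lambda'\,dv$, with integrands taken at $s=s_n+v(s_{n-1}-s_n)$. The function $X_n$ is smooth, also where $j_n=0$.

Let $r_n(x)$ be a smooth convex function equal to $\max(x,0)$ for $|x|\ge d_n\equiv(1+2w)\,\nu\,\omega(b_n)^2\Delta_n$. Our Lagrangian is
\be
P(\sigma,X)=L_{\rm can}+\sum_{n\ge0}j_n(\sigma)\,r_n\big(X_n(\sigma)-X\big). \label{P}
\ee
It is a smoothed maximum of Lagrangians linear in $X$. We call the curve $X=X_n(\sigma)$ the $n$th wall. Three facts about the walls will be used.

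(a) {\it Each wall has an opening.} We have $s_{n-1}=s_n=b_n$, and so $j_n=0$, for $\xi_n\ge x_1+O(\delta_n)$. This region contains the $n$th turning point.

(b) {\it The walls lie at almost constant level.} On the range of $s_{n-1}$ and $s_n$, both $\lambda'$ and $\partial_sY$ vary by a fraction $O(\delta_n)$, uniformly in $\sigma$. So the level $\ell_n$ of the $n$th wall lies between $s_n$ and $s_{n-1}$, and equals their mean up to $O(\delta_n\Delta_n)$. For $n\ge1$, the symmetry of $g$ and (\ref{seq}) give $s_{n-1}=b_n+\Delta_ng(\xi_n)+O(\delta_n\Delta_n)$. Hence
\be
\ell_n=b_n+O(\delta_n\Delta_n)\quad(n\ge1),\qquad \ell_0=b_0-\tfrac12\Delta_0\,g(\xi_0)+O(\delta_0\Delta_0). \label{walls}
\ee

(c) {\it The smoothing is confined near the walls.} If $|\ell-\ell_n|\ge2\nu\Delta_n$, then $|X-X_n|>d_n$ by (\ref{dY}). The $n$th term of (\ref{P}) is then zero if $\ell>\ell_n$, and equals (\ref{diff}) if $\ell<\ell_n$.

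Since $\ell_n\to0$, only finitely many terms of (\ref{P}), say those with $n\le K$, contribute near a point of positive level. So $P$ is smooth there. Since $0\le r_n'\le1$ and $r_n''\ge0$,
\be
P_X\ge\lambda(b_0)-\sum_{n\le K}j_n=\lambda(s_K)>0,\qquad P_{XX}=\sum_nj_nr_n''\ge0 .
\ee
This proves (i).\\

\noindent{\bf Inflation}\ \ We check that the sum in (\ref{P}) vanishes near the given solution for $t\le t_0$. Where $\sigma^2/2\ge4b_0$ the level is at least $4b_0$, above all the walls.

Elsewhere $L_{\rm can}=L_{b_0}$ and $\rho=MI+\Lambda_0$. The energy decreases with time, so $I\ge b_0$. Then $\omega(I)\le M$ gives $Y(I,\sigma)\le X$, that is $\ell\ge I$. By (b) and (c) the terms with $n\ge1$ vanish.

The term $n=0$ vanishes for $\xi_0\ge x_1$. Follow the solution backward from $t_0$, using (\ref{swing}) with $b'=b$. Before $\xi_0$ reaches $x_1$, $I$ has risen by at least $\Delta_0G(x_2)+O(\delta_0\Delta_0)\ge3\nu\Delta_0$. It is larger still at earlier times, so (c) removes this term too.

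This proves (ii). The inflationary stage, its exit and its linear perturbations are those of the chosen canonical model.\\

\noindent{\bf Power-law expansion}\ \ We now show that later swings avoid the walls. Consider a solution of the theory $L_{s_n(\sigma)}$ that starts from rest on the side $\xi_n>0$ with
\be
I=I_n+\eta_n\Delta_n,\qquad |\eta_n|\le(1+2w)\nu . \label{eta}
\ee
For odd $n$ we reflect $\sigma$. Along the swing, $\xi_n=x+O(\delta_n)$ with $x=\cos\theta$, and $X-Y(s_n,\sigma)=\omega(s_n)^2(I-s_n)$. Equations (\ref{dY}), (\ref{swing}) and (\ref{seq}) then give the level
\be
\ell=b_n-\Delta_n\left[u-\frac{\eta_n}{D}+O(\delta_n)\right],\qquad u=g(x)+\frac{G(x)-g(x)}{D},
\ee
where $D=1+2c(b_n)\sin^2\theta$ lies in $[1+2w,1]$. In particular $|\eta_n/D|\le\nu$.

Since $1-D/2\le B$ and $D\le1$,
\be
u-\frac g2=\frac{G-(1-D/2)g}{D}\ge G-Bg .
\ee
The same inequality holds with $u,g,G$ replaced by $1-u,1-g,1-G$, which amounts to $x\to-x$. Thus $0\le u\le1$. Together with (\ref{margin}) and (\ref{walls}), and for small $\delta_*$, this gives
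\be
\ell\le\ell_n-2\nu\Delta_n\quad(x\le x_2),\qquad \ell\ge\ell_{n+1}+2\nu\Delta_n\quad(x\ge-x_2).
\ee
For $x>x_2$ the solution is in the opening of wall $n$, and for $x<-x_2$ it is in the opening of wall $n+1$.

The other walls are farther away. We have $b_{n+1}-2\nu\Delta_n\le\ell\le b_n+2\nu\Delta_n$. So a wall $i<n$ lies above $\ell$ by at least $\Delta_i[\frac12-2\nu-O(\delta_i)]\ge2\nu\Delta_i$. A wall $i>n+1$ lies below $\ell$ by at least $\Delta_n/2\ge2\nu\Delta_i$.

By (a) and (c) the sum (\ref{P}) telescopes, and
\be
P=L_{s_n(\sigma)}\qquad\hbox{in a neighbourhood of the $n$th swing}. \label{local}
\ee
The swing therefore solves the full theory. At its end $s_n=s_{n+1}=b_{n+1}$, so it joins the next swing smoothly. The solution with $\eta_0=0$ has $\eta_n=0$ for all $n$, by construction.

To treat its neighbours, regard $H=\sqrt{\rho/3}$ as a function of $(\sigma,y)$ and write (\ref{ham}) as
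\be
\frac{d\sigma}{dN}=6\,\partial_yH,\qquad \frac{dy}{dN}=-3y-6\,\partial_\sigma H .
\ee
This vector field has divergence $-3$, and its flux through an element of the line $y=0$ is $6|dH|$. By Liouville's formula, the value of $H$ at the end of a swing, as a function of its value at the start, has derivative
\be
e^{-3(N_{n+1}-N_n)}=\frac{b_{n+1}}{b_n}\,[1+O(\delta_n^2)]. \label{liou}
\ee
This is the analogue of the decay $\delta H\propto a^{-3}$ found in \cite{SB}.

Let $H_n$ be the value of $H$ at the $n$th turning point of the solution with $\eta_0=0$. For a neighbour, (\ref{ham}) gives $H-H_n=\frac\pi2b_n\eta_n[1+O(\delta_n)]$ at its $n$th turning point. By (\ref{liou}) and the mean value theorem, $(H-H_n)/b_n$ changes by a factor $1+O(\delta_n^2)$ in each swing. By (\ref{sum}), $|\eta_n|\le2|\eta_0|$ for all $n$. Hence every solution with $|\eta_0|<(1+2w)\nu/2$ obeys (\ref{eta}) and (\ref{local}) forever. These solutions form an open set. For each of them $t_n$ will denote its own $n$th turning time.

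Equations (\ref{liou}) and (\ref{sum}) also give $b_na(t_n)^3=J[1+O(\delta_n)]$ for a constant $J>0$. On the $n$th swing $3H^2=f(b_n)[1+O(\delta_n)]$. This is (\ref{law}), with $\rho_c=mJ$ and $\rho_d=\mu J^{1+w}$. The frequency is $\omega=\omega(s_n)\ge M$, and $H/\omega\simeq\delta_n\to0$. This proves (iii).\\

\noindent{\bf Deceleration-acceleration transition}\ \ Let $\Omega_d=\mu b_n^{1+w}/f(b_n)$ be the fraction contributed by the second term of (\ref{law}). Since $\rho+P=2\omega I\sin^2\theta$, the equation of state averaged over a swing is
\be
\bar w=\frac{b_n\omega(b_n)}{f(b_n)}-1+O(\delta_n)=w\,\Omega_d+O(\delta_n).
\ee
Initially $\Omega_d=\Lambda_0/[|w|\rho(t_0)]$. A small $\Lambda_0$ therefore gives an arbitrarily long dust era with $a\sim t^{2/3}$. If $w<-1/3$, the mean expansion begins to accelerate when $\Omega_d\simeq1/(3|w|)$, and $\Lambda_0$ sets the epoch at which this happens. As in \cite{DM}, the acceleration is that of the averaged scale factor. The choice $w=-0.491$ gives the future $a\sim t^{1.31}$ sought in \cite{Wang}, with the transition at $\Omega_d\simeq0.68$.\\

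\noindent{\bf The future evolution and its stability}\ \ It remains to prove (iv). By (\ref{local}), near each swing the theory is that of a canonical field $\psi$, with $d\psi=d\sigma/\sqrt{\omega(s_n)}$ and potential $U=\omega(s_n)\sigma^2/2+\Lambda(s_n)$. These descriptions agree near the turning points. Scalar perturbations, including those of the metric, therefore obey the standard equation \cite{MFB}, which is regular at the turning points \cite{FB}:
\be
\ddot Q+3H\dot Q+\left(\frac{k^2}{a^2}+{\cal M}^2\right)Q=0,\qquad {\cal M}^2=U_{\psi\psi}-\frac{2\dot\psi\ddot\psi}{H}-3\dot\psi^2-\frac{\dot\psi^4}{2H^2}. \label{MS}
\ee
For $k=0$ it has the exact solution $z=\dot\psi/H$.

On the $n$th swing write $\delta=\delta_n$, $\xi=\xi_n$, $\bar\omega=\omega(\frac12(b_n+b_{n+1}))$ and $\tau=\bar\omega(t-t_n)=\theta+O(\delta)$. Taylor expansion gives
\be
\omega(s_n)=\bar\omega\,[1+\delta\,e(\xi)+O(\delta^2)],\qquad U={\rm const}+\bar\omega b_n\left[\xi^2+\delta\,e(\xi)(\xi^2-1)+O(\delta^2)\right],
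\ee
where $e=-3\pi c(b_n)(g-\frac12)$ is odd. These expansions may be differentiated in $\xi$. Hence $U_{\psi\psi}=\bar\omega^2[1+\delta\,q_1(\xi)+O(\delta^2)]$, with $q_1$ odd and bounded together with its derivative.

Next, $2\dot\psi\ddot\psi/H=6\delta\bar\omega^2[b_n\bar\omega/f(b_n)]\sin2\tau+O(H^2)$, and the last two terms of ${\cal M}^2$ are $O(H^2)$. Since $\xi=\cos\tau+O(\delta)$,
\be
{\cal M}^2=\bar\omega^2\left[1+\delta\,q(\tau)+O(\delta^2)\right],\qquad q=O(1),\qquad q(\pi-\tau)=-q(\tau). \label{odd}
\ee

{\it Short waves.} Let $\Omega^2=\omega^2+k^2/a^2$, where $\omega=\omega(s_n(\sigma(t)))$. This $\omega$ is nondecreasing in time, so $\dot\Omega/\Omega\ge-H$. Also ${\cal M}^2-\omega^2=O(H\omega)$. Therefore
\be
\frac{dA^2}{dt}=-2\left(3H+\frac{\dot\Omega}{\Omega}\right)\frac{\dot Q^2}{\Omega^2}-2({\cal M}^2-\omega^2)\frac{Q\dot Q}{\Omega^2}\le CH\frac{\omega}{\Omega}A^2 . \label{energy}
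\ee
Over the whole period in which $a\omega\le k$, we have $\int H(\omega/\Omega)\,dt\le\int d(a\omega)/k\le1$. So $A$ grows by a bounded factor in this period. By (\ref{energy}) it also grows by at most a factor $1+O(\delta_n)$ over any part of one swing.

{\it Long waves.} It remains to bound the growth over complete swings with $\kappa_n\equiv k/(a\omega)|_{t_n}\le1$. This is the range in which the instability of \cite{JK} would act. At each turning point define
\be
\alpha_n=\dot Q/\dot z,\qquad \beta_n=\Omega Q/\dot z .
\ee
There $\dot z^2=2\omega^3I/H^2$, so $\dot z^2/\omega^2=6\omega I/\rho$ lies between $2$ and $7$. Hence $\alpha_n^2+\beta_n^2$ is uniformly comparable to $A(t_n)^2$. Let $T_n(\kappa_n)$ be the matrix that takes $(\alpha_n,\beta_n)$ to $(\alpha_{n+1},\beta_{n+1})$.

First let $k=0$. With primes now denoting $d/d\tau$, equation (\ref{MS}) reads
\be
Q''+Q=-3\delta Q'-\delta\,qQ+O(\delta^2)(|Q|+|Q'|).
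\ee
Consider the solutions with data $(Q,Q')=(0,1)$ and $(1,0)$ at $\tau=0$. Variation of constants gives, respectively,
\begin{align}
Q(\pi)&=-\delta\int_0^\pi(3\sin\tau\cos\tau+q\sin^2\tau)\,d\tau+O(\delta^2)=O(\delta^2),\nonumber\\
Q'(\pi)&=-\delta\int_0^\pi(3\sin\tau\cos\tau-q\cos^2\tau)\,d\tau+O(\delta^2)=O(\delta^2).
\end{align}
Both integrals vanish by (\ref{odd}). The first solution is proportional to $z$, so the swing ends at $\tau=\pi+O(\delta^2)$. The second then has $Q'=O(\delta^2)$ at the end of the swing.

The solution $z$ has $(\alpha,\beta)=(1,0)$ at every turning point. The conserved Wronskian $a^3(\dot zQ-z\dot Q)$ equals $W_n\beta_n$ there, where $W_n=a^3\dot z^2/\omega=2\omega^2Ia^3/H^2$. Thus
\be
T_n(0)=\begin{pmatrix}1&O(\delta_n^2)\\0&W_n/W_{n+1}\end{pmatrix}.
\ee
In one swing $Ia^3$ changes by a factor $1+O(\delta_n^2)$, while $\omega$ increases and $H$ decreases, each by a fraction $O(\delta_n)$. Therefore, in the Euclidean operator norm,
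\be
T_n(0)=1+O(\delta_n),\qquad \|T_n(0)\|\le1+C\delta_n^2 .
\ee

Now let $0\le\kappa\le1$. If all corrections of order $\delta$ are dropped, (\ref{MS}) becomes $Q''+(1+\kappa^2)Q=0$ on $[0,\pi]$. Its matrix $R(\kappa)$ in the variables $(\alpha,\beta)$ is a rotation, with $R(\kappa)=1+O(\kappa^2)$.

Restoring the corrections changes the coefficients of the equation, the length of the interval and the normalization of $\alpha,\beta$ by $O(\delta_n)$. The same holds for their derivatives with respect to $\kappa^2$. Hence $T_n(\kappa)-R(\kappa)$ has derivative $O(\delta_n)$ with respect to $\kappa^2$, and
\be
T_n(\kappa)=R(\kappa)+T_n(0)-1+O(\delta_n\kappa^2)=R(\kappa)\,T_n(0)+O(\delta_n\kappa^2).
\ee
It follows that $\|T_n(\kappa_n)\|\le1+C(\delta_n^2+\delta_n\kappa_n^2)$.

The growth of $a\omega$ gives $\kappa_{n+1}^2\le(1-\delta_n)\kappa_n^2$. So $\sum\delta_n\kappa_n^2\le1$ over the swings with $\kappa_n\le1$. With (\ref{sum}), every product of consecutive matrices $T_n(\kappa_n)$ in this range is bounded by a constant.

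Any interval $[t',t]$ consists of a part with $a\omega\le k$, at most two incomplete swings, and complete swings with $\kappa_n\le1$. This proves (\ref{bound}).

The other perturbations are simpler. A scalar field sources no vector modes, and for tensor modes $h^2+a^2\dot h^2/k^2$ is nonincreasing. The comoving density perturbation is $\delta\rho=H(z\dot Q-\dot zQ)$, and (\ref{MS}) gives $\frac{d}{dt}[a^3(z\dot Q-\dot zQ)]=-k^2azQ$. Since $z$ and $Q$ are bounded, $\delta\rho/\rho=O(t^{2-2p})$ for each fixed mode. In the accelerating case the density contrast therefore decays.\\

\noindent{\bf Summary and discussions.}\ \ One scalar field can inflate, oscillate as dust, and then drive an eternal acceleration $a\sim t^p$ while it goes on oscillating, with all linear perturbations bounded. This holds for every $1<p<4/3$, which includes all the accelerating exponents $4(1-2\gamma)/3$, $\gamma>0$, of \cite{Wang}.

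The limit $4/3$ cannot be passed with harmonic swings. If $P_X>0$ and $P\to0$ at the vacuum, then $P>0$ wherever the field crosses $\sigma=0$. The maximum of $\rho+P$ over a swing thus exceeds $\rho$. For a $\sin^2\theta$ profile the mean is half the maximum, so $\bar w\ge-1/2$ in the limit of rapid oscillation.

Our averaged fluid has the negative squared sound speed $c(s)$, which is the criterion for instability in \cite{JK}. That analysis concerns a canonical field and is not contradicted, but the criterion does not extend to all ghost-free, subluminal theories. It replaces the spiral by a closed orbit, which presumes that the second derivatives of the Lagrangian vary little over the energy lost in one swing. In (\ref{P}), $P_{XX}$ vanishes on the swings and is concentrated between them.

The model is an existence proof, not a realistic cosmology. Its Lagrangian is fitted to one family of solutions and has structure on the relative energy scale $H/\omega$. Linear theory applies only while $\delta\rho/\rho$ is below this scale. Because $H/\omega\propto t^{1-3p}$ falls faster than $t^{2-2p}$, we expect an inhomogeneity of fixed finite amplitude to reach a wall eventually. We have also omitted ordinary matter and spatial curvature, so the reheating and matter creation discussed in \cite{Wang} are not addressed. Whether a rapidly oscillating field can accelerate the universe in a nonlinearly stable way remains open.

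\begin{thebibliography}{99}
\bibitem{SN} A.G. Riess {\sl et al.}, Astron. J. {\bf 116} (1998) 1009; S. Perlmutter {\sl et al.}, Astrophys. J. {\bf 517} (1999) 565.
\bibitem{LPU} A.R. Liddle, C. Pahud and L.A. Ure\~na-L\'opez, arXiv:0804.0869; A. Arbey and J.-F. Coupechoux, arXiv:2007.05376.
\bibitem{Sa} P.M. S\'a, arXiv:2007.07109.
\bibitem{LSV} E.A. Lim, I. Sawicki and A. Vikman, JCAP {\bf 05} (2010) 012.
\bibitem{Wang} M. Wang, {\sl The Dark Energy in Scalar-tensor Cosmology}, arXiv preprint (January 2006).
\bibitem{Turner} M.S. Turner, Phys. Rev. D {\bf 28} (1983) 1243.
\bibitem{DM} T. Damour and V.F. Mukhanov, Phys. Rev. Lett. {\bf 80} (1998) 3440.
\bibitem{SW} V. Sahni and L. Wang, Phys. Rev. D {\bf 62} (2000) 103517; S.D.H. Hsu, arXiv:astro-ph/0305096.
\bibitem{Per} L. Perivolaropoulos, arXiv:hep-ph/0301237.
\bibitem{Taruya} A. Taruya, arXiv:hep-ph/9812342.
\bibitem{JK} M.C. Johnson and M. Kamionkowski, Phys. Rev. D {\bf 78} (2008) 063010.
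\bibitem{CMN} J.A.R. Cembranos, A.L. Maroto and S.J. N\'u\~nez Jare\~no, arXiv:1509.08819.
\bibitem{BHW} J.S. Bains, M.P. Hertzberg and F. Wilczek, arXiv:1512.02304.
\bibitem{EM} D.A. Easson and A. Vikman, arXiv:1607.00996; D.A. Easson and T. Manton, arXiv:1802.03693.
\bibitem{GM} J. Garriga and V.F. Mukhanov, Phys. Lett. B {\bf 458} (1999) 219.
\bibitem{BBM} D. Bertacca, N. Bartolo and S. Matarrese, arXiv:1008.0614.
\bibitem{AMS} C. Armendariz-Picon, V. Mukhanov and P.J. Steinhardt, Phys. Rev. D {\bf 63} (2001) 103510.
\bibitem{SB} D.S. Salopek and J.R. Bond, Phys. Rev. D {\bf 42} (1990) 3936.
\bibitem{MFB} V.F. Mukhanov, H.A. Feldman and R.H. Brandenberger, Phys. Rep. {\bf 215} (1992) 203.
\bibitem{FB} H. Kodama and T. Hamazaki, Prog. Theor. Phys. {\bf 96} (1996) 949; F. Finelli and R. Brandenberger, Phys. Rev. Lett. {\bf 82} (1999) 1362.
\end{thebibliography}
\end{document}
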